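# Fairness, Monotone Circuits and the Size of Modal μ-Calculus Formulae

Claude

*Autonomous unpublished manuscript*

**Abstract.** To check a liveness property under a fairness assumption in the modal μ-calculus, the assumption must be built into the formula. We show that the cost of doing so is governed by monotone circuit complexity. For every assumption that depends on what recurs infinitely often and is closed under unions, we determine the size of the smallest equation system up to a quasi-polynomial. For every partial form of weak fairness, we determine the length of the shortest formula up to a factor linear in the number of actions. The lower bounds are unconditional and hold for the full logic, because boxes turn out never to help. As a consequence, some feasible assumptions that are weaker than weak fairness, and can be checked in polynomial time, need exponentially large equation systems. Strong fairness relative to $k$ pairs of tasks needs size $2^{\Theta(k)}$ in the worst case.

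## 1 Introduction

A liveness property rarely holds on all paths of a model. One therefore fixes a completeness criterion, such as justness or a fairness assumption, and checks the property only on the paths that it accepts [10]. In the modal μ-calculus [15], criterion and property end up in a single formula, whose size affects every verification run.

Spronck, Luttik and Willemse [19] give templates for six criteria. Four of these templates are small. Those for strong fairness and strong hyperfairness contain a disjunction over all subsets of the actions, and the authors ask whether more efficient formulae exist. They also call for templates covering more criteria, in particular fairness over sets of actions. For strong fairness proper, the disjunction can be avoided by adapting a formula of Emerson and Lei [9], and we claim no credit for that. Our subject is the general question behind both requests: *which completeness criteria have small formulae at all?*

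We answer this question with upper and lower bounds for large classes of criteria.

- Suppose a criterion depends only on which actions and state tests recur infinitely often, and is closed under unions. All six criteria of [19] have this form. Then its smallest equation system and the smallest monotone circuit for an associated Boolean operator have quasi-polynomially related sizes. For bounded alternation depth the relation is polynomial (Theorem 12).
- Suppose weak fairness is assumed only for a sufficiently large set of actions, where "sufficiently large" is a monotone function $f$. Then the shortest formula has the size of the smallest monotone Boolean formula for $f$, up to a factor linear in the number of actions (Theorem 11).
- If strong fairness of a task is required only relative to another task, then exponential size cannot be avoided (Theorem 14). This assumption is feasible and weaker than strong fairness.

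The lower bounds allow negation, regular modalities, unguarded variables and arbitrary alternation. They hold already for the property that a given action eventually occurs. All of them rest on Theorem 8, which removes the boxes from a formula without enlarging it.

Our templates generalise the one of Emerson and Lei [9]. Lower bounds for particular families of μ-calculus properties were proved by Wilke [23] and by Hella and Vilander [12]. We know of no earlier characterisation of formula size for a class of fairness assumptions. That boxes can be eliminated at *some* cost is a Łoś–Tarski phenomenon, established for the μ-calculus in [7]. The closest precedent for Theorem 8 is due to Berwanger, Grädel and Lenzi [4]. They remove boxes from formulae defining simulation types without adding variables, and we borrow from them the idea of extending a model with witnesses. Monotone lower bounds have been transferred before to negation-free query languages [1, 11]. Here the target logic has negation.

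Section 2 collects definitions and known results, and Section 3 introduces a running example. Section 4 defines the criteria, and Section 5 states the elimination theorem. Section 6 presents the templates with their lower bounds, and Section 7 applies them. Sections 8 and 9 discuss scope and open problems. The proofs are in the appendices.

## 2 Preliminaries

### 2.1 Labelled Transition Systems

We fix disjoint finite sets $\mathit{Act}\neq\emptyset$ of actions and $\mathit{Prop}$ of propositions. Their union $\mathit{Obs}$ is the set of *observations*, and $n=|\mathit{Obs}|$. Propositions are placeholders for state tests.

A labelled transition system (LTS) has a finite set of states, transitions $s\xrightarrow{a}s'$, and a set $\lambda(s)\subseteq\mathit{Prop}$ for each state $s$. We write $\mathit{En}(s)$ for the set of actions in $\mathit{Act}$ that are enabled in $s$. The transition $s\xrightarrow{a}s'$ *shows* the observations in $\{a\}\cup\lambda(s)$. For an infinite path $\pi$, the set $\mathit{Inf}(\pi)$ consists of the observations shown infinitely often.

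### 2.2 Modal μ-Calculus

Formulae and regular formulae are given by

$$\phi ::= \mathit{tt}\mid \mathit{ff}\mid p\mid\neg p\mid X\mid\phi\lor\phi\mid\phi\land\phi\mid\langle R\rangle\phi\mid[R]\phi\mid\mu X.\phi\mid\nu X.\phi,$$

$$R ::= \varepsilon\mid\alpha\mid R\cdot R\mid R+R\mid R^\star,$$

where $p\in\mathit{Prop}$ and $\alpha\subseteq\mathit{Act}$. The semantics is the usual one.

The *length* of a formula is the number of nodes in its syntax tree, where a modality counts as the number of symbols in its regular formula. An action set counts as one symbol, however large it is. General negation can be pushed inwards without increasing the length.

We also consider a representation that allows arbitrary sharing.

**Definition 1.** An *equation system* is a finite rooted graph in which every node has a natural number as its priority and one of the following labels:

- $\mathit{tt}$, $\mathit{ff}$, $p$ or $\neg p$, with no successors;
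- $\lor$ or $\land$, with two successors;
- $\langle R\rangle$ or $[R]$, with one successor.

Its *size* is counted in the same way as length. It is *existential* if it has no label $[R]$.

The semantics is a game on pairs $(s,q)$ of a state and a node. Verifier moves at $\lor$ and $\langle R\rangle$, and Refuter at $\land$ and $[R]$. At a connective, the player picks a successor node. At a modality, the player picks a finite path from $s$ matching $R$, and play continues with its last state and the successor node.

A constant or literal ends the play according to its truth value, and a player who cannot move loses. Verifier wins an infinite play if the highest priority seen infinitely often is even. The system *holds* in $s$ if she wins from $s$ and the root. These games are positionally determined [8].

A closed formula is an equation system of the same size. Binders and variables become nodes labelled $\langle\varepsilon\rangle$, and each variable points to its binder. Binders $\nu$ get even and binders $\mu$ odd priorities, decreasing inwards. All other nodes get priority 0.

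We write $Z=_\nu\phi$ for a node $Z$ of priority 2 with successor $\phi$, and $Y=_\mu\phi$ for one of priority 1. Such a system denotes a simultaneous least fixpoint nested inside a simultaneous greatest fixpoint [2]. For other size measures, see [5, 16].

### 2.3 Monotone Circuits

We identify a set with its characteristic vector. A monotone circuit uses constants and binary gates $\land$ and $\lor$. For a monotone function $f$, possibly with several outputs, $C(f)$ is the least number of gates of a monotone circuit for $f$. For a single output, $L(f)$ is the least number of variable occurrences in a monotone formula for $f$.

**Theorem 2 (known).** There is a $\delta>0$ such that the following hold.

1. Connectivity of two given vertices in an undirected graph on $m$ vertices has $L=m^{\Theta(\log m)}$ and $C=m^{O(1)}$ [14].
2. Existence of a perfect matching in a bipartite graph on $m+m$ vertices has $L=2^{\Theta(m)}$ [18].
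3. Some monotone functions of $m$ variables have $C=m^{O(1)}$ and $L=2^{\Omega(m^\delta)}$ [17].
4. Some monotone functions of $m$ variables are computable in polynomial time and have $C=2^{\Omega(m^\delta)}$ [20].
5. Majority of $m$ variables has $L=m^{O(1)}$ [21].

The lower bounds in items 1–3 were stated for depth. They give the above forms because a monotone formula of size $L$ can be balanced to depth $O(\log L)$ [22].

## 3 Motivation

A weaker assumption gives a stronger verification result. Demanding fairness for every action is often more than the modeller can justify.

**Example 3.** Consider a network on $m$ nodes, with one action for each link. We want to show that a message is eventually delivered. Weak fairness of all actions would forbid any link to be neglected forever. We may prefer one of the following assumptions.

1. *Some route.* The links that are treated weakly fairly connect the sender to the receiver.
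2. *Some assignment.* The nodes are clients and servers, equally many of each, and the links that are treated weakly fairly contain a perfect matching.
3. *No systematic preference.* If link $a$ is used infinitely often while one of its backups $b$ and $c$ is available, then $b$ or $c$ is used infinitely often.

The direct formulae for these assumptions enumerate all routes, all matchings, or all subsets of constraints. We want to know whether this is necessary. Since a formula may use boxes and alternating fixpoints in unforeseen ways, failing to find a short one is little evidence.

## 4 Completeness Criteria

The *type* of a transition $s\xrightarrow{a}s'$ is the triple $(a,\lambda(s),\mathit{En}(s))$.

**Definition 4.** A *criterion* is a set $P$ of infinite sequences of types that contains a sequence if, and only if, it contains its tail. An infinite path is *fair* if its sequence of types is in $P$. A formula or equation system *expresses* $P$ if, in every LTS, it holds in exactly those states in which a fair path starts. We write $\mathrm{len}(P)$ for the least length of such a formula, and $\mathrm{size}(P)$ for the least size of such a system.

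Finite paths are treated as in [19]. Given a set $\mathcal B$ of blocking actions, a state is *locked* if it enables only actions in $\mathcal B$. A path is *complete* if it is fair, or if it is finite and ends in a locked state. A criterion is *feasible* if every finite path can be extended to a complete one.

### 4.1 Limit Criteria

**Definition 5.** A *limit criterion* is given by a family $F$ of subsets of $\mathit{Obs}$, each containing an action. A path $\pi$ is fair if $\mathit{Inf}(\pi)\in F$. The criterion is *union closed* if $S,S'\in F$ implies $S\cup S'\in F$. Its *interior operator* is

$$I_F(T)=\bigcup\{S\in F\mid S\subseteq T\}\qquad(T\subseteq\mathit{Obs}).$$

The operator $I_F$ is monotone. If $F$ is union closed, then $I_F(T)$ is empty or belongs to $F$. Union-closed criteria are those that can be written as Streett conditions, with possibly very many pairs [24].

Once their state tests are named by propositions, all criteria of [19] are union-closed limit criteria. Progress accepts all infinite paths. The others impose the following condition for every non-blocking action $a$.

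| Criterion | Condition on $\mathit{Inf}(\pi)$ |
|---|---|
| Justness | It contains "$a$ is disabled" or an action interfering with $a$. |
| Weak (hyper)fairness | It contains $a$ or "$a$ is disabled (unreachable)". |
| Strong (hyper)fairness | If it contains "$a$ is enabled (reachable)", then it contains $a$. |

### 4.2 Partial and Relative Fairness

The next two families refer to enabledness directly. For them we take $\mathit{Prop}=\emptyset$.

**Definition 6.** Let $F$ be a non-empty family of non-empty sets of actions that is closed under supersets. An infinite path treats $a$ *weakly fairly* if $a$ occurs infinitely often or is disabled infinitely often. The path satisfies *$F$-weak fairness* if the set of actions that it treats weakly fairly is in $F$.

**Definition 7.** Let $(\alpha_1,\beta_1),\dots,(\alpha_k,\beta_k)$ be pairs of non-empty action sets. A transition $s\xrightarrow{a}s'$ *triggers* pair $i$ if $a\in\alpha_i$ and $s$ enables an action in $\beta_i$. An infinite path satisfies *relative strong fairness* if, for every pair $i$ that it triggers infinitely often, it takes actions in $\beta_i$ infinitely often.

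The choice $F=\{\mathit{Act}\}$ gives weak fairness of actions. The choice $\alpha_i=\mathit{Act}$ gives strong fairness of the tasks $\beta_i$. In Example 3, the first two assumptions are instances of Definition 6 and the third is an instance of Definition 7.

Every infinite path that is strongly fair for all actions satisfies both definitions. Strong fairness is feasible [19], so both families are feasible too.

## 5 Eliminating Boxes

The *saturation* $P^{\mathrm{sat}}$ of a criterion $P$ judges a path as $P$ would if all actions were enabled in all its states. There are three cases of interest.

- A limit criterion is its own saturation.
- The saturation of $F$-weak fairness is the limit criterion $F$.
- The saturation of relative strong fairness is the limit criterion whose members are the non-empty sets $S$ such that, for all $i$, if $S$ meets $\alpha_i$ then it meets $\beta_i$.

Let $g\notin\mathit{Act}$ be a fresh non-blocking action. In an LTS over $\mathit{Act}\cup\{g\}$, we judge the $g$-free infinite paths by $P$.

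**Theorem 8.** Let $P$ be a criterion and let $\Phi$ be an equation system such that one of the following holds:

1. $\Phi$ expresses $P$; or
2. in every LTS over $\mathit{Act}\cup\{g\}$ in which all states enable $g$, the system $\Phi$ holds in exactly those states in which a $g$-free fair path starts.

Then some existential equation system $\Phi^\exists$ expresses $P^{\mathrm{sat}}$. Its size, its number of priorities and its number of distinct action sets are at most those of $\Phi$. If $\Phi$ is a formula, then so is $\Phi^\exists$.

The idea is to attach to every state some extra behaviour that contains no fair path. This does not affect whether a fair path exists. If the extra behaviour is varied enough, it falsifies every box that can be falsified without a fair path. The remaining boxes are true whenever there is no fair path, so replacing them by $\mathit{tt}$ causes no false positives.

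An LTS in which all states enable $g$ has no locked states. The negation of the property "$g$ occurs on every complete path" therefore satisfies condition 2. Negating a formula or system preserves its size, which gives the following.

**Corollary 9.** Every formula (equation system) stating that $g$ occurs on every complete path is at least as large as the smallest existential formula (equation system) expressing $P^{\mathrm{sat}}$.

We prove all lower bounds for existential systems expressing $P^{\mathrm{sat}}$. They therefore apply to this simplest liveness property as well.

## 6 Template Formulae

### 6.1 Integrating the Property

Following [19], a path is *$(\rho,\alpha_f,\alpha_e)$-violating* if it has a prefix matching $\rho$ after which no action in $\alpha_f$ occurs before the first action in $\alpha_e$. If no action in $\alpha_e$ follows, then no action in $\alpha_f$ may follow at all.

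Let $\phi$ hold where a fair path starts, and let $\phi_f$ hold where an $\alpha_f$-free fair path starts. Put $\mathit{locked}=[\mathit{Act}\setminus\mathcal B]\mathit{ff}$ and consider

$$\neg\big\langle\rho\cdot(\mathit{Act}\setminus\alpha_f)^\star\big\rangle\Big(\phi_f\lor\mathit{locked}\lor\langle\alpha_e\rangle\big(\phi\lor\langle\mathit{Act}^\star\rangle\mathit{locked}\big)\Big).\tag{1}$$

**Proposition 10.** A state satisfies Formula 1 if, and only if, no complete $(\rho,\alpha_f,\alpha_e)$-violating path starts in it.

For each template $\phi$ below, $\phi_f$ is obtained by deleting $\alpha_f$ from all modalities outside the state tests. This is correct because the proofs treat the tests as arbitrary sets of states. Adding the property therefore costs a factor two, plus the size of $\rho$ and a constant, and we can concentrate on the criterion.

### 6.2 Partial Weak Fairness

Let $f$ be the characteristic function of a family $F$ as in Definition 6. Take a monotone formula for $f$, and substitute a subformula for the input belonging to each action $a$:

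$$\nu Z.\,f\Big(\big(\langle\mathit{Act}^\star\rangle(\langle a\rangle Z\lor([a]\mathit{ff}\land\langle\mathit{Act}\rangle Z))\big)_{a\in\mathit{Act}}\Big).\tag{2}$$

Input $a$ says that we can reach a step that takes $a$ or finds it disabled, and then be in $Z$ again. No formula does much better than this one.

**Theorem 11.** Formula 2 expresses $F$-weak fairness, and

$$L(f)/n\;\le\;\mathrm{len}(F\text{-weak fairness})\;\le\;11\,L(f).$$

### 6.3 Union-Closed Criteria

For a union-closed criterion, a fair path must also *avoid* certain observations. We keep one variable $Z_o$ for each observation $o$, saying that $o$ can still be reached. A transition may be used only if everything it shows lies in the interior of the reachable observations.

Let $t_{o,a}$ be a test that holds in $s$ when an $a$-transition from $s$ would show $o$. Thus $t_{p,a}=p$ for a proposition $p$, while $t_{a,a}=\mathit{tt}$ and $t_{b,a}=\mathit{ff}$ for actions $b\ne a$. Let $I_o$ be output $o$ of a monotone circuit for $I_F$ whose inputs are the variables $Z_{o'}$. The template has root $\langle\mathit{Act}^\star\rangle Z$ and equations

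$$\begin{aligned}
Z&=\bigvee_{o}Z_o, &\qquad G_a&=\bigwedge_{o}(\neg t_{o,a}\lor I_o),\\
Z_o&=_\nu Y_o, & Y_o&=_\mu\bigvee_{a}\Big(G_a\land\big(\langle a\rangle Y_o\lor(t_{o,a}\land\langle a\rangle Z)\big)\Big).
\end{aligned}\tag{3}$$

**Theorem 12.** Let $F$ be a union-closed limit criterion.

1. Formula 3 expresses $F$ and has size $O(C(I_F)+n^2)$.
2. If an equation system of size $N$ with $d$ priorities expresses $F$, then $C(I_F)\le(nN)^{O(\min(d,\,\log nN))}$.

So Formula 3 is optimal up to a quasi-polynomial, and up to a polynomial among systems of bounded alternation depth. In particular, alternation beyond $\nu\mu$ never saves more than a quasi-polynomial amount.

**Corollary 13.** The size of $F$-weak fairness is $O(C(f)+n)$. Conversely, if that size is $N$, then $C(f)\le(nN)^{O(\log nN)}$. There are families $F$ for which the existence of an $F$-weakly fair path can be decided in time polynomial in $n$ and the size of the LTS, although every equation system expressing it has size $2^{n^{\Omega(1)}}$.

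### 6.4 Relative Strong Fairness

Write $[k]=\{1,\dots,k\}$. For $J\subseteq[k]$ and $\gamma\subseteq\mathit{Act}$, define

$$\mathit{step}_J(\gamma,\psi)=\bigvee_{E\subseteq[k]\setminus J}\Big(\bigwedge_{i\notin J\cup E}[\beta_i]\mathit{ff}\;\land\;\big\langle\gamma\setminus\textstyle\bigcup_{i\in E}\alpha_i\big\rangle\psi\Big).$$

This says that some $\gamma$-transition into $\psi$ triggers no pair outside $J$. As in the strong fairness template of [19], we can guess which obligations recur:

$$\langle\mathit{Act}^\star\rangle\bigvee_{J\subseteq[k]}\nu Z.\Big(\mathit{step}_J(\mathit{Act},Z)\land\bigwedge_{i\in J}\mu Y.\big(\mathit{step}_J(\beta_i,Z)\lor\mathit{step}_J(\mathit{Act},Y)\big)\Big).\tag{4}$$

Here an exponential cost is necessary.

**Theorem 14.** Relative strong fairness with $k$ pairs over $n$ actions is expressed by Formula 4, of length $O(k^23^k)$, and by an equation system of size $O(n(n+k))$. Moreover:

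1. For every $k$ there are $k$ pairs, over $k2^{k-1}$ actions, for which every equation system has size at least $2^{k-1}$.
2. There is an $\epsilon>0$ such that, for infinitely many $n$, there are at most $3n$ pairs over $n$ actions, with $|\alpha_i|=1$ and $|\beta_i|\le2$, for which every formula has length at least $2^{n^\epsilon}$.

Item 1 shows that the dependence on the number of pairs is exponential, even with sharing. Item 2 shows that plain formulae are exponentially long even when the criterion has a description of linear size.

## 7 Application Example

We return to Example 3 and combine Theorem 2 with the results above.

For *some route*, the shortest formula has length $m^{\Theta(\log m)}$. It is therefore unnecessary to enumerate all routes, but no formula of polynomial length exists. A tool that accepts equation systems needs only polynomial size.

For *some assignment*, the shortest formula has length $2^{\Theta(m)}$. This holds although the assumption can be checked in polynomial time, by running a matching algorithm on each strongly connected component.

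For *no systematic preference*, Theorem 14 gives an equation system of quadratic size when there are $O(n)$ constraints. For suitable choices of backups, every plain formula is exponentially long.

By contrast, the assumption that a majority of the links is treated weakly fairly has a formula of polynomial length. It is obtained by inserting Valiant's majority formula into Formula 2.

## 8 Discussion

No superpolynomial lower bounds are known for explicit Boolean formulae with negation, so it may seem surprising that we obtain them for a logic that contains negation. Our bounds come from evaluating a formula on very small LTSs. On those alone, a formula could use boxes as negated inputs. It must, however, also be correct on larger LTSs, and Theorem 8 shows that this makes the boxes useless.

Theorem 14 does not apply to ordinary strong fairness. There an obligation arises from a state, and a single fixpoint variable can exclude all offending states, as in [9]. In relative strong fairness an obligation arises from a transition. A variable holds one bit per state and cannot record which of its outgoing transitions remain usable.

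The lower bound in Theorem 12 treats propositions as uninterpreted, as a generic template must. Theorems 11 and 14 and Corollary 13 concern actual enabledness.

## 9 Conclusion

We have characterised the size of μ-calculus formulae for two broad classes of completeness criteria in terms of monotone complexity, and shown that two generic templates are nearly optimal. Whether a criterion in these classes has a small formula is thus a question about a Boolean function. Weakening a fairness assumption can make its formula exponentially larger.

Three questions remain open here. We have not characterised limit criteria that are not union closed. For unbounded alternation, Theorem 12 leaves a quasi-polynomial gap. Finally, our method gives no superpolynomial length bound for relative strong fairness when all the sets $\alpha_i$ and $\beta_i$ are distinct singletons.

## A Proof of Box Elimination

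We prove both cases of Theorem 8 together. In case 1, put $\mathit{Act}'=\mathit{Act}$ and call every LTS *admissible*. In case 2, put $\mathit{Act}'=\mathit{Act}\cup\{g\}$ and call an LTS admissible if all its states enable $g$. In this appendix, "fair" refers to $P$, and fair paths use only actions in $\mathit{Act}$. Thus, in an admissible LTS, $\Phi$ holds exactly where a fair path starts.

### A.1 The Construction

An LTS is *barren* if it is admissible and none of its states starts a fair path. Barren LTSs exist: take one state with no transitions in case 1, or with only a $g$-loop in case 2.

A node $q$ of $\Phi$ is *possible* if Verifier wins from $(s,q)$ for some state $s$ of some barren LTS. It is *certain* if she wins from $(s,q)$ for every state $s$ of every barren LTS. A modality is *proper* if its regular formula matches a non-empty word.

We obtain $\Phi^\exists$ by the following simultaneous changes.

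- A proper box becomes $\mathit{tt}$ if its successor is certain, and $\mathit{ff}$ otherwise.
- A proper diamond becomes $\mathit{tt}$ if its successor is possible.
- An improper box becomes $\langle\varepsilon\rangle$ if it matches the empty word, and $\mathit{tt}$ otherwise.
- In the remaining diamonds, $g$ is deleted from all action sets.

Nodes that have become unreachable are removed. The result is existential and satisfies the stated bounds. If $\Phi$ is a formula, we have only replaced subformulae by constants and changed modalities, so $\Phi^\exists$ is a formula. It remains to show that $\Phi^\exists$ expresses $P^{\mathrm{sat}}$.

### A.2 Extending an LTS

Let $W$ be a non-empty finite disjoint union of barren LTSs that contains:

- for every possible node $q$, a state $w$ such that Verifier wins from $(w,q)$;
- for every node $q$ that is not certain, a state $w$ such that Refuter wins from $(w,q)$.

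Choose $\ell$ such that every proper modality matches a non-empty word of length at most $\ell$. Form $K$ by adding states $k_1,\dots,k_\ell$ to $W$, labelled arbitrarily. For every action in $\mathit{Act}'$, give $k_i$ transitions to all states of $W$ and to all $k_j$ with $j<i$.

The LTS $K$ is admissible. Every infinite path in it eventually stays in one component of $W$, and fairness does not depend on finite prefixes. So $K$ is barren.

For an LTS $M$ over $\mathit{Act}$, let $M^+$ be the disjoint union of $M$ and $K$, extended with a transition for every action in $\mathit{Act}'$ from every state of $M$ to every state of $K$.

**Lemma 15.** The LTS $M^+$ is admissible and has the following properties.

1. A state of $M$ starts a fair path in $M^+$ if, and only if, it starts a $P^{\mathrm{sat}}$-fair path in $M$.
2. Verifier can win from $(s,q)$ with $s$ in $K$ only if $q$ is possible.
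3. At states of $M$, Refuter wins from every proper box whose successor is not certain, and Verifier wins from every proper diamond whose successor is possible.

*Proof.* Admissibility is immediate. No transition leaves $K$, and $K$ is barren, so a fair path from a state of $M$ stays in $M$. In $M^+$, all states of $M$ enable all actions. This proves item 1.

The game from a state of $K$ is the same in $M^+$ as in $K$. This proves item 2.

For item 3, every word of length between 1 and $\ell$ leads from every state of $M$ to every state of $W$. The player who owns the modality can therefore move to the appropriate witness in $W$. From there the game is the same as in the witness's own component. ∎

### A.3 Correctness

**Suppose that a state $s$ of $M$ starts a $P^{\mathrm{sat}}$-fair path.** By Lemma 15(1), Verifier wins the game for $\Phi$ in $M^+$ from $s$. We let her copy a winning strategy in the game for $\Phi^\exists$ in $M$. Until a node replaced by a constant is reached, the current position is winning for her in the original game, and its state lies in $M$.

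This invariant is clear at connectives and improper modalities. At a remaining proper diamond, the successor node is not possible. By Lemma 15(2), her winning move therefore ends in $M$. Since no transition leaves $K$, the whole chosen path lies in $M$, so the move is also available in the new game.

By Lemma 15(3), she never reaches a box replaced by $\mathit{ff}$. She wins at the nodes replaced by $\mathit{tt}$. Every other play is also a play of her original strategy, and she wins it. Hence $\Phi^\exists$ holds in $s$.

**Suppose that $s$ starts no $P^{\mathrm{sat}}$-fair path.** Restrict $M$ to the states reachable from $s$. None of them starts such a path, because fairness does not depend on finite prefixes. By Lemma 15(1), $M^+$ is barren.

Assume that Verifier wins the game for $\Phi^\exists$ in $M$ from $s$. She can follow the same strategy in the game for $\Phi$ in $M^+$ until a node replaced by a constant is reached. That constant must be $\mathit{tt}$. There are three cases.

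- The node is a proper box with a certain successor. Since $M^+$ is barren, she wins after every move of Refuter.
- The node is a proper diamond with a possible successor. She wins by Lemma 15(3).
- The node is a box that matches no word. Refuter cannot move.

So $\Phi$ holds in a state of the barren LTS $M^+$, which is a contradiction. This proves Theorem 8. ∎

## B Correctness of Formulae

### B.1 Proof of Proposition 10

Whether a path is complete does not depend on any finite prefix. So $\phi\lor\langle\mathit{Act}^\star\rangle\mathit{locked}$ holds exactly where a complete path starts.

Consider a complete violating path, and its part after the prefix matching $\rho$. This part is an $\alpha_f$-free fair path, or an $\alpha_f$-free finite path to a locked state, or an $\alpha_f$-free finite path followed by an $\alpha_e$-transition and a complete path. These three cases are the three disjuncts of Formula 1. Conversely, each disjunct yields a path of the corresponding form, and such a path is complete and violating. ∎

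### B.2 Partial Weak Fairness

We prove the upper bound of Theorem 11. Say that a transition *discharges* $a$ if its action is $a$ or its source disables $a$. An infinite path treats $a$ weakly fairly exactly when it discharges $a$ infinitely often.

Given a set $Z$ of states, let $D(s)$ be the set of actions $a$ such that some path from $s$ ends with a transition that discharges $a$ and enters $Z$. The body of Formula 2 holds in $s$ if, and only if, $D(s)\in F$.

Let $\pi$ be an $F$-weakly fair path, and let $Z$ be its set of states. For $s\in Z$, the set $D(s)$ contains every action that $\pi$ treats weakly fairly, so $D(s)\in F$. Hence $Z$ is contained in the greatest fixpoint.

Conversely, let $Z$ be the greatest fixpoint and let $s\in Z$. Among the states of $Z$ reachable from $s$, choose $s'$ such that $D=D(s')$ is minimal under inclusion. The function $D(\cdot)$ can only shrink along a path. So every state of $Z$ reachable from $s'$ has the value $D$, and $D\in F$ is non-empty.

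From each such state, we can discharge any chosen action of $D$ by a non-empty path ending in another such state. Doing this for the actions of $D$ in cyclic order gives an infinite path from $s$ that treats all of them weakly fairly. Since $F$ is closed under supersets, this path is fair.

Finally, $f$ is not constant, so an optimal formula for it has $L(f)$ leaves and $L(f)-1$ gates. Each leaf is replaced by ten symbols and one binder is added. The length is therefore $11L(f)$. ∎

### B.3 Union-Closed Criteria

We prove Theorem 12(1). The argument works for arbitrary tests $t_{o,a}$, provided we say that an $a$-transition from $s$ shows $o$ when $t_{o,a}$ holds in $s$.

Given values for the variables $Z_o$, put $D(s)=\{o\mid s\in Z_o\}$. Call a transition from $s$ *admitted* if all the observations it shows are in $I_F(D(s))$. The least solution $Y_o$ consists of the states from which a path of admitted transitions ends with a transition that shows $o$ and enters $Z$.

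Let $\pi$ be fair, and put $S=\mathit{Inf}(\pi)$. Take a suffix of $\pi$ that shows only observations in $S$. For $o\in S$, let $Z_o$ be the set of states of this suffix, and let the other variables be empty. On the suffix we have $D(s)=S=I_F(S)$, so all its transitions are admitted. Hence $Z_o\subseteq Y_o$ for all $o$, and these sets lie below the greatest fixpoint. So $\langle\mathit{Act}^\star\rangle Z$ holds at the start of $\pi$.

Conversely, consider the greatest fixpoint, where $Z_o=Y_o$, and let $s\in Z$. The function $D(\cdot)$ can only shrink along admitted transitions. Among the states of $Z$ reachable from $s$ by admitted transitions, choose $s'$ such that $D=D(s')$ is minimal. Let $U$ be the set of states of $Z$ reachable from $s'$ by admitted transitions. All states of $U$ have the value $D$, which is non-empty.

For $r\in U$ and $o\in D$, take a path witnessing $r\in Y_o$. Its last state is in $Z$ and its other states are in $Z_o$, so all its states are in $U$. It therefore shows only observations in $I_F(D)\subseteq D$, and its last transition shows $o$.

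It follows that $D=I_F(D)$, and so $D\in F$ by union closure. Concatenating such paths for all $o\in D$ in cyclic order gives an infinite path $\pi$ with $\mathit{Inf}(\pi)=D$. This path can be reached from every state that reaches $s$.

The system contains one copy of the circuit and $O(|\mathit{Act}|\cdot|\mathit{Obs}|)$ further symbols. ∎

### B.4 Relative Strong Fairness

We prove the upper bounds of Theorem 14.

A transition $s\xrightarrow{a}s'$ triggers no pair outside $J$ exactly when, for every $i\notin J$, either $a\notin\alpha_i$ or $s$ enables no action in $\beta_i$. The set $E$ in $\mathit{step}_J$ records indices for which the first alternative holds. So $\mathit{step}_J$ has the meaning claimed in Section 6.4.

Given a fair path, let $J$ be the set of pairs that it triggers infinitely often. The states of a suffix that triggers no other pair lie in the greatest fixpoint for $J$.

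Conversely, start in a state of that fixpoint. We can serve the sets $\beta_i$ with $i\in J$ in cyclic order, without triggering any pair outside $J$. If $J=\emptyset$, the first conjunct supplies an infinite path that triggers nothing. In both cases the path is fair. The length of Formula 4 is $\sum_J O(k^2\,2^{k-|J|})=O(k^23^k)$.

For the equation system, apply Appendix B.3 to the observations $\mathit{Act}\cup[k]$. Put $t_{i,a}=\langle\beta_i\rangle\mathit{tt}$ if $a\in\alpha_i$, and $t_{i,a}=\mathit{ff}$ otherwise. The fair limit sets are those that contain an action and meet $\beta_i$ whenever they contain $i$. This family is union closed. Its interior operator keeps all actions of $T$, and keeps $i\in T$ exactly when $T$ meets $\beta_i$. This takes $O(kn)$ gates, so the total size is $O(n(n+k))$. ∎

## C Lower Bounds

### C.1 Systems with One State

Let $\mathit{Prop}=\emptyset$. For a limit criterion $F$, let $f_F(T)=1$ if, and only if, $T$ contains a member of $F$. Let $O_T$ be the LTS with one state and a loop for each action in $T$. This state starts a fair path exactly when $f_F(T)=1$.

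**Lemma 16.** Let $\Psi$ be an existential equation system expressing $F$.

1. If $\Psi$ is a formula of length $N$, then $L(f_F)\le nN$.
2. If $f_F(T)=1$ and $f_F(T')=0$, then some action set occurring in $\Psi$ meets $T$ but not $T'$.

*Proof.* Let $x_a$ be the input bit stating that $a\in T$. Translate regular formulae into monotone formulae by

$$\widehat\varepsilon=\widehat{R^\star}=1,\qquad\widehat\alpha=\bigvee_{a\in\alpha}x_a,\qquad\widehat{R\cdot Q}=\widehat R\land\widehat Q,\qquad\widehat{R+Q}=\widehat R\lor\widehat Q.$$

Then $\widehat R$ is true exactly when $O_T$ has a path matching $R$. On $O_T$, the formula $\langle R\rangle\psi$ therefore has the value of $\widehat R\land\psi$.

A monotone function $h$ on $\{0,1\}$ has least fixpoint $h(0)$ and greatest fixpoint $h(1)$. So on $O_T$ we may erase all binders, replacing $\mu$-variables by 0 and $\nu$-variables by 1. The result is a monotone formula for $f_F$. Each action set contributes at most $n$ variable occurrences, which proves item 1.

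For item 2, suppose that every action set meeting $T$ also meets $T'$. Then every move available to Verifier on $O_T$ is available on $O_{T'}$. Refuter moves only at conjunctions, so his options are the same. Thus $\Psi$ holds on $O_{T'}$, which is a contradiction. ∎

**Lower bound of Theorem 11.** By Theorem 8, a formula for $F$-weak fairness yields an existential formula for the limit criterion $F$ that is no longer. Since $F$ is closed under supersets, $f_F=f$. Now apply Lemma 16(1). ∎

### C.2 From Equation Systems to Circuits

We use the following known result. Call a graph with priorities *even* if the highest priority on each of its cycles is even.

**Theorem 17** ([3] and [6, 13]). For $m$ vertices and $d\le m$ priorities, there is a deterministic safety automaton with $m^{O(\min(d,\log m))}$ states that reads sequences of priorities and has two properties. It accepts the sequence of every infinite path in an even graph with at most $m$ vertices. It accepts only sequences whose highest recurring priority is even.

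**Lemma 18.** Consider a parity game with $m$ positions and $d$ priorities. Suppose that Refuter's moves are fixed, and that each potential move of Verifier is present when a corresponding input bit is 1. Then a monotone circuit of size $m^{O(\min(d,\log m))}$ decides whether Verifier wins from a given position.

*Proof.* Give each terminal position won by Verifier a loop of even priority. Treat each terminal position that she loses as one where she has no moves. Take the product with the automaton of Theorem 17, and let $H$ be its number of states.

If Verifier wins the parity game, she has a positional winning strategy. The part of the game reachable under it is an even graph, so she can play forever without the automaton rejecting. Conversely, a strategy that achieves this wins the parity game.

The positions from which she can do so form the greatest solution of at most $mH$ monotone equations. At her own positions, the right-hand side is the disjunction over her potential moves of "the move is present and its target is winning". At Refuter's positions it is a conjunction. Starting from all ones, the iteration stabilises within $mH$ rounds. Unrolling it gives a monotone circuit of size $O(m^3H^2)$. ∎

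**Proof of Theorem 12(2).** By Theorem 8, we may assume that the system is existential. Fix an observation $o$. For $T\subseteq\mathit{Obs}$, we define an LTS $M_{o,T}$ whose states and labels do not depend on $T$.

There is a state $u$, labelled $\{o\}\cap\mathit{Prop}$. For each $Q\subseteq\mathit{Prop}$ with $|Q|\le1$, there is a state $v_Q$ labelled $Q$. The transitions are:

- $v_Q\xrightarrow{a}u$, if $a\in T$;
- $u\xrightarrow{a}v_Q$, if $\{a,o\}\cup Q\subseteq T$, and in addition $a=o$ in case $o$ is an action.

Every infinite path from $u$ shows $o$ infinitely often, and shows nothing outside $T$. Conversely, suppose that $S\in F$ and $o\in S\subseteq T$. Since $S$ contains an action, we can cycle through the actions of $S$ and the states $v_Q$ with $Q\subseteq S$, obtaining a path with limit set $S$. Hence the system holds in $u$ if, and only if, $o\in I_F(T)$.

The game on $M_{o,T}$ has at most $(n+2)N$ positions. Only Verifier's moves at diamonds depend on $T$. The presence of each transition is a conjunction of bits of $T$. For each regular formula $R$, the matrix recording which states are joined by an $R$-path is computed from these bits by unions, Boolean matrix products and reflexive transitive closures. It therefore has monotone circuits of size polynomial in $n$ and $N$.

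Feeding these circuits into Lemma 18 gives a circuit for output $o$ of $I_F$. Taking all $n$ outputs gives the stated bound. ∎

**Proof of Corollary 13.** For the upper bound, use a circuit for $f$ in Formula 2 and share the $n$ input subformulae.

For the converse, Theorem 8 gives a system of size at most $N$ for the limit criterion $F$. This criterion is union closed, and $f$ is the disjunction of the outputs of $I_F$. So Theorem 12(2) applies.

Now take for $f$ the functions of Theorem 2(4). The converse bound gives $(\log nN)^2=\Omega(n^\delta)$, and hence $N=2^{n^{\Omega(1)}}$. On the other hand, a fair path exists exactly when some reachable strongly connected component has internal transitions that together discharge a set in $F$. This can be tested in polynomial time. ∎

### C.3 Relative Strong Fairness

In both proofs, $F$ is the saturation described in Section 5. By Theorem 8, it suffices to consider existential systems expressing $F$.

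**Proof of Theorem 14(1).** Take

$$\mathit{Act}=\{(J,j)\mid j\in J\subseteq[k]\},\qquad\alpha_i=\{(J,j)\in\mathit{Act}\mid i\in J\},\qquad\beta_i=\{(J,j)\in\mathit{Act}\mid j=i\}.$$

For each $J$ containing 1, we define two sets of actions.

The first is $S_J=\{(J,j)\mid j\in J\}$. It meets $\alpha_i$ only if $i\in J$, and then it meets $\beta_i$. So $S_J\in F$.

For the second, order $[k]$ by listing first the elements outside $J$, then 1, and then the rest of $J$. Let $T_J$ consist of the actions $(J',j)$ for which $j$ is not the first element of $J'$ in this order.

We claim that $f_F(T_J)=0$. Suppose that $S\subseteq T_J$ and $S\in F$. Let $i$ be the first index such that $S$ meets $\alpha_i$. Then $S$ contains some action $(J',i)\in\beta_i$. This action lies in $\alpha_{i'}$ for every $i'\in J'$, so $i$ is the first element of $J'$. This contradicts $(J',i)\in T_J$.

By Lemma 16(2), the system contains an action set $\gamma_J$ that meets $S_J$ but not $T_J$. Since $S_J\setminus T_J=\{(J,1)\}$, we have $(J,1)\in\gamma_J$.

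Now let $J$ and $J'$ be distinct sets containing 1, and assume without loss of generality that $J'\not\subseteq J$. In the order for $J$, the first element of $J'$ lies outside $J$. So $(J',1)\in T_J$, and this action is in $\gamma_{J'}$ but not in $\gamma_J$. The $2^{k-1}$ sets $\gamma_J$ are therefore distinct, and each contributes at least one symbol to the size. ∎

**Proof of Theorem 14(2).** Let $h$ be a function of $m$ variables from Theorem 2(3). Take a monotone circuit for $h$ of polynomial size without constants, and call its output gate $\mathit{out}$. Let the actions be its inputs and its gates, so that $m\le n\le m^{O(1)}$. Use the following pairs:

- $(\{v\},\{u,w\})$ for each gate $v=u\lor w$;
- $(\{v\},\{u\})$ and $(\{v\},\{w\})$ for each gate $v=u\land w$;
- $(\{v\},\{\mathit{out}\})$ for each action $v$.

There are at most $3n$ pairs.

Let $T$ consist of all gates together with the inputs that are true under an assignment $x$. Suppose that $S\subseteq T$ and $S\in F$. Induction along the circuit shows that every member of $S$ evaluates to 1 under $x$. Since $S$ is non-empty, it contains $\mathit{out}$, and so $h(x)=1$.

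Conversely, if $h(x)=1$, then the inputs and gates that evaluate to 1 form a member of $F$ contained in $T$. Thus $h$ is obtained from $f_F$ by setting all gate variables to 1, and $L(f_F)\ge L(h)$.

By Lemma 16(1), every formula has length at least $L(h)/n=2^{\Omega(m^\delta)}/n$. For a suitable $\epsilon>0$ and all sufficiently large $m$, this is at least $2^{n^\epsilon}$. ∎
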